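# Minimal networks in affine buildings: forests, forks and finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le and O'Dorney conjectured, and Le proved, that the tropicalized determinant of several lattices is the length of a shortest weighted star in the affine building of SL_n. We prove the corresponding formula for every forest web, also allowing Pieri vertices with non-fundamental weights at the leaves. For an arbitrary web, we show that the shortest length is the largest normalized tropical value of a finite cover. A version with spin networks holds for all split semisimple groups. Finally, a basis web for SL_3 satisfies the original formula on all configurations if and only if it is a forest.

## 1. Introduction

Let $k$ be a field of characteristic zero. Put $K=k((t))$, $\mathcal O=k[[t]]$ and $|c|=\exp(-\operatorname{val}c)$. Let $G$ be a split, simply connected, semisimple group over $k$, and let $\mathcal B$ be its real Bruhat–Tits building over $K$.

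Write $d(p,q)$ for the dominant-coweight-valued distance. For a dominant weight $\lambda$, put $d_\lambda=\lambda\cdot d$ and let $V_\lambda$ be the irreducible representation. For $G=SL_n$, write $V$ for the standard representation and $d_a=d_{\omega_a}$. In this case the vertices of $\mathcal B$ are the homothety classes of lattices in $K^n$.

Each point of $\mathcal B$ defines a norm on each representation (§2). If a tensor $f$ has one factor for each point of a tuple $x$, its *tropical value* is
$$f^t(x)=\log\|f\|_x .$$
For a multilinear form and lattices of determinant one, this is the maximum of $-\operatorname{val}f$ over inputs from the lattices.

### Previous results

Le and O'Dorney [LO] conjectured that, for $a+b+c=n$, the wedge product $f_{abc}$ satisfies
$$f_{abc}^t(x_1,x_2,x_3)=\min_p\ \big(d_a(p,x_1)+d_b(p,x_2)+d_c(p,x_3)\big).\tag{1}$$
They proved this for close lattices and for lattices in one apartment. In [LO, §4] they proposed that more general spin networks should also tropicalize to shortest networks.

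The strongest previous result I know is due to Le [Le]. He proved (1), and its analogue for stars with any number of legs, for all configurations, with $p$ a vertex of $\mathcal B$. He also treated several further explicit cluster variables and raised the general problem. The star formula is used by Fraser–Le [FL] and Early–Lam [EL] to study tropical Grassmannians. Shen–Sun–Weng [SSW] give a topological counterpart for SL_3 arcs and tripods.

### Networks and webs

A *network* $\Gamma$ is a finite directed graph with a dominant weight $\lambda_e$ on each edge $e:e^-\to e^+$ and a set $J$ of univalent *boundary* vertices. Fix vertices $x_j\in\mathcal B$ for $j\in J$. A *placement* assigns a point $p_v\in\mathcal B$ to every vertex $v$, with $p_j=x_j$. Put
$$\operatorname{len}(p)=\sum_e d_{\lambda_e}(p_{e^+},p_{e^-}),\qquad \ell_\Gamma(x)=\inf_p\operatorname{len}(p).$$

An *SL_n-web* $W$ is a bipartite network, not necessarily planar, with edges directed from white to black. Its weights are $\omega_{a_e}$ with $1\le a_e<n$, and the multiplicities $a_e$ sum to $n$ at each interior vertex.

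Place the wedge product at each interior black vertex and the coproduct of the volume element at each interior white vertex. Contraction gives an invariant multilinear form $[W]$, defined up to sign. Its inputs lie in $\bigwedge^{a}V$ at white boundary vertices and in $\bigwedge^aV^*$ at black ones. Different legs have independent inputs, even if their points $x_j$ coincide.

A *fork* is a nonzero equivariant map $\pi:V_\lambda\otimes V_\mu\to\bigwedge^aV$ defined over $k$. To attach it at a white boundary vertex of multiplicity $a$, make that vertex interior, give it two new incoming legs of weights $\lambda,\mu$, and precompose the invariant with $\pi$.

### New results

No positivity or genericity of $x$ is assumed.

**Theorem 1.** *Let $\Gamma$ be an SL_n-web whose graph is a forest, with any number of forks attached. Then*
$$[\Gamma]^t(x)=\ell_\Gamma(x)\qquad\text{for all }x.$$
*Some shortest placement uses only vertices of $\mathcal B$ and puts each fork vertex on a geodesic between its two boundary points.*

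Here $p$ is on a geodesic between $x$ and $y$ if $d(x,p)+d(p,y)=d(x,y)$.

The theorem strengthens (1) already for three points. Attach one fork to the web with a single bivalent black vertex. Then **every** nonzero invariant form $f$ on $V_\lambda\otimes V_\mu\otimes\bigwedge^cV$, defined over $k$, satisfies
$$f^t(x_1,x_2,x_3)=\min_p\ \big(d_\lambda(p,x_1)+d_\mu(p,x_2)+d_c(p,x_3)\big),$$
and $p$ can be chosen on a geodesic between $x_1$ and $x_2$.

By Pieri's rule, every proper nonempty $S\subset\{1,\dots,n\}$ has a fork with $\lambda+w_0\mu=\mathbf 1_S$. It sends opposite flags $F,F'$ to the wedge of the lines $F_i\cap F'_{n+1-i}$ for $i\in S$. Thus, up to monomials in edge functions, one fork gives all flag minors on triples of flags, and two forks give all minors on quadruples. These include the coordinates of all the reduced-word seeds of [BFZ] in type A.

In the next theorem, edges may also carry *transports* $g_e\in G(K)$, as they do for a local system on a surface. The edge length is then $d_{\lambda_e}(p_{e^+},g_ep_{e^-})$, and $g_e$ is inserted in all contractions.

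A *spin network of level $N$* on $\Gamma$ is obtained by putting $g_e^{\otimes N}\in\operatorname{End}(V_{\lambda_e}^{\otimes N})$ on each edge and contracting with an invariant tensor, defined over $k$, at each interior vertex.

For a web $W$, let $W^\flat$ be the web in which each edge or leg of multiplicity $a$ is replaced by $a$ copies of multiplicity one. A finite cover of the graph $W^\flat$ is again a web, with the lifted transports and boundary points.

**Theorem 2.**

(a) *For every $G$ and every network $\Gamma$, a shortest placement exists, and*
$$\ell_\Gamma(x)=\max_{N\ge1}\ \max_{f\text{ of level }N}\ \frac{f^t(x)}N .$$

(b) *For every SL_n-web $W$,*
$$\ell_W(x)=\max_{\widetilde W\to W^\flat}\ \frac{[\widetilde W]^t(x)}{\deg(\widetilde W/W^\flat)} .$$

*In both parts a finite list of spin networks or covers suffices, independent of $x$ and of the transports.*

Recall Kuperberg's basis of *non-elliptic* SL_3-webs [Ku]. These are the planar webs in a disk with all multiplicities one and all interior faces of length at least six.

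**Theorem 3.** *A non-elliptic SL_3-web satisfies $[W]^t=\ell_W$ on all configurations if and only if it is a forest. If it has a cycle, then $\ell_W-[W]^t$ is unbounded.*

The configurations constructed for Theorem 3 are not claimed to be positive. I do not settle whether the formula holds for non-elliptic webs with cycles on positive configurations.

## 2. Norms

Let $o\in\mathcal B$ be the vertex fixed by $G(\mathcal O)$. For a representation $E$ over $k$, let $\|\cdot\|_o$ be the maximum norm on $E_K$ in a $k$-basis. If $p=g\xi$, with $g\in G(K)$ and $\xi$ in the standard apartment, put
$$\Big\|g\sum_\nu v_\nu\Big\|_p=\max_\nu\ \|v_\nu\|_o\exp(-\langle\nu,\xi\rangle),$$
where $v_\nu$ has weight $\nu$. We use the following standard facts.

* These norms are well defined and compatible with duals, tensor products and finite extensions of $K$. Equivariant maps defined over $k$ have norm at most one.
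* The identity map $(V_\lambda,\|\cdot\|_q)\to(V_\lambda,\|\cdot\|_p)$ has norm $\exp d_\lambda(p,q)$.
* The function $d_\lambda$ is nonnegative and satisfies the triangle inequality. For SL_n, we have $d_a(p,q)=d_{n-a}(q,p)$ and $d_a\le a\,d_1$.
* Every vertex becomes a $G(K')$-translate of $o$ over some finite extension $K'$.

The first two facts give, for every placement and every spin network $f$ of level $N$,
$$f^t(x)\le N\operatorname{len}(p).\tag{2}$$
In particular, $[\Gamma]^t\le\ell_\Gamma$ in Theorem 1.

For a lattice $L\subset K^n$, let $\operatorname{vol}L$ be $\log|\det|$ of a basis, and let $\|\cdot\|_L$ be the lattice norm. The norm at the corresponding vertex is $\exp(\operatorname{vol}L/n)\,\|\cdot\|_L$.

A black boundary vertex of multiplicity $a$ can be made interior by attaching a white leg of multiplicity $n-a$. This changes neither the tropical value nor, by the triangle inequality, the shortest length. In §§3–5 we therefore assume that all boundary vertices of webs are white.

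## 3. Forests without forks

The proof improves a system of lattices step by step, as in [Le] and in Hirai's work on degrees of determinants [Hi]. The following lemma allows the improvement to be made with a separate lattice at each vertex. This section works over any discretely valued field.

Let $\phi:X=\bigoplus_wX_w\to Y=\bigoplus_bY_b$ be a linear map of finite-dimensional spaces. A *graded pair* consists of subspaces $X'=\bigoplus X'_w$ and $Y'=\bigoplus Y'_b$ with $\phi X'\subset Y'$. Its *deficiency* is $\dim X'-\dim Y'$.

**Lemma 4.** *If the nonzero blocks $\phi_{bw}$ form a forest, then the largest deficiency of a graded pair is $\dim\ker\phi$.*

*Proof.* We first show that a nonzero $u\in\ker\phi$ yields a pair of positive deficiency. Let $U_0=\{w:u_w\ne0\}$, and let $B_0$ be its set of neighbours. Let $X'_w$ be spanned by $u_w$, and let $Y'_b$ be spanned by the vectors $\phi_{bw}u_w$.

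For $b\in B_0$ these vectors sum to zero, so $\dim Y'_b$ is less than the number of neighbours of $b$ in $U_0$. The forest on $U_0\cup B_0$ has at most $|U_0|+|B_0|-1$ edges. Hence $\dim Y'\le|U_0|-1<\dim X'$.

Now take a pair of largest deficiency $\delta$. The induced map $X/X'\to Y/Y'$ is injective, since otherwise the first step would enlarge the deficiency. The map $X'\to Y'$ is surjective, since otherwise we could apply the first step to its transpose and take annihilators, again enlarging the deficiency. Therefore $\dim\ker\phi=\delta$. ∎

We also use Rado's theorem [Ra]: finitely many subspaces $E_i$ have linearly independent representatives if and only if $\dim\sum_{i\in S}E_i\ge|S|$ for every set $S$ of indices.

Let $W$ be a forest web, with black vertices $b$ and interior white vertices $w$. Represent $x_j$ by a lattice $L_j$. Let $\mathcal I$ contain $a_j$ indices for each leg $j$ of multiplicity $a_j$. For $i\in\mathcal I$, write $j(i)$ for its leg and $b(i)$ for the black end of that leg.

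**Step 1: the invariant is a determinant.** Given vectors $v_i\in K^n$, define
$$\Phi(v):\bigoplus_wK^n\oplus K^{\mathcal I}\longrightarrow\bigoplus_bK^n .$$
It has an identity block for each edge $wb$, and it sends the $i$th basis vector to $v_i$ in the summand $b(i)$. Counting multiplicities shows that $\Phi$ is square.

Expand its top exterior power, as in the dimer expansions of [FLL, DKS]. Each summand $w$ contributes the coproduct of the volume element, and each summand $b$ contributes a wedge product. We obtain a signed sum of web evaluations, indexed by the nonnegative multiplicities $a'$ that agree with $a$ on the legs and sum to $n$ at interior vertices.

The support of $a'-a$ has no vertex of degree one. In a forest it must be empty. Thus
$$\det\Phi(v)=\pm[W]\Big(\big(\textstyle\bigwedge_{j(i)=j}v_i\big)_{j\in J}\Big).\tag{3}$$

**Step 2: an integer minimization.** Consider lattices $P_w,P_b$ and integers $s_i$ such that
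$$P_w\subset P_b\ \text{ for each edge }wb,\qquad t^{s_i}L_{j(i)}\subset P_{b(i)} .$$
Such data exist. Put
$$C=\sum_b\operatorname{vol}P_b-\sum_w\operatorname{vol}P_w+\sum_is_i,\qquad C_0=\frac1n\sum_ja_j\operatorname{vol}L_j .$$
The lattices define a placement $p$ at vertices, and the inclusions give
$$d_1(p_b,p_w)\le\frac{\operatorname{vol}P_b-\operatorname{vol}P_w}n,\qquad
d_1(p_{b(i)},x_{j(i)})\le s_i+\frac{\operatorname{vol}P_{b(i)}-\operatorname{vol}L_{j(i)}}n .$$
Summing and using $d_a\le a\,d_1$, we get
$$0\le\operatorname{len}(p)\le C-C_0.\tag{4}$$
We may therefore choose data that minimize the integer $C$.

**Step 3: reduction modulo $t$.** Put $X=\bigoplus P_w/tP_w$ and $Y=\bigoplus P_b/tP_b$. The inclusions induce $\phi:X\to Y$. Let $E_i$ be the image of $t^{s_i}L_{j(i)}$ in the summand $b(i)$ of $Y$, and put $E_S=\sum_{i\in S}E_i$. We claim that
$$\dim(\phi X+E_S)\ge\dim X+|S|\qquad\text{for all }S\subset\mathcal I.\tag{5}$$

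Suppose (5) fails for $S$. Then the kernel of $X\to Y/E_S$ has dimension greater than $\dim E_S-|S|$. Since $E_S$ is graded, Lemma 4 gives a graded pair with
$$E_S\subset Y',\qquad \dim Y'<\dim X'+|S|.$$
Replace each $P_w$ by $t^{-1}$ times the preimage of $X'_w$, and each $P_b$ by $t^{-1}$ times the preimage of $Y'_b$. Decrease $s_i$ by one for $i\in S$. All required inclusions still hold, and $C$ changes by $\dim Y'-\dim X'-|S|<0$. This contradiction proves (5).

Taking $S=\emptyset$ shows that $\phi$ is injective. Rado's theorem in $Y/\phi X$ now gives $v_i\in L_{j(i)}$ such that the classes of the $t^{s_i}v_i$ form a basis of $Y/\phi X$. Hence $\Phi((t^{s_i}v_i)_i)$ maps $\bigoplus P_w\oplus\mathcal O^{\mathcal I}$ isomorphically onto $\bigoplus P_b$.

Comparing volumes gives $\log|\det\Phi(v)|=C$. By (3) and (4),
$$[W]^t(x)\ge C-C_0\ge\operatorname{len}(p).$$
Together with (2), this proves Theorem 1 when there are no forks.

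## 4. Adding forks

The following fact is related to the finiteness properties of the principal-minor map in [LS].

**Lemma 5.** *If all principal minors of a square matrix $B$ over $K$ lie in $\mathcal O$, then so does the product of its entries along any directed cycle.*

*Proof.* Give the arc $i\to j$ weight $\log|B_{ij}|$. Suppose that the largest mean weight $\theta$ of a cycle is positive. Choose real potentials $u_i$ with $\log|B_{ij}|\le\theta+u_i-u_j$, and call an arc *tight* if equality holds.

A cycle of mean $\theta$ consists of tight arcs. Take a shortest tight cycle, with vertex set $Z$. There is no other tight arc within $Z$, since it would give a shorter tight cycle. So this cycle gives the unique largest term of $\det B_{ZZ}$. Then $\log|\det B_{ZZ}|=|Z|\theta>0$, a contradiction. ∎

We prove Theorem 1 by induction on the number of forks. Choose a fork $\pi:V_\lambda\otimes V_\mu\to\bigwedge^aV$ and call its two boundary points $x,y$. Remove it to obtain $\Gamma'$. For $\xi\in\bigwedge^aK^n$, put
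$$h(\xi)=\big\|[\Gamma'](\xi,\cdot)\big\|,$$
with the norm taken at the remaining boundary points. This is an ultrametric seminorm. It is nonzero, because $[\Gamma']^t=\ell_{\Gamma'}\ge0$ by induction.

**Step 1: on any finite set, $h$ agrees with $c|\eta(\cdot)|$ for some decomposable $a$-form $\eta$ and some $c>0$.**

Call a vector *pure* if it lies in the cone over the highest weight orbit. Let $v_\lambda$ be a highest weight vector of $V_\lambda$ and $v_{w_0\mu}$ a lowest weight vector of $V_\mu$. Up to scalars, the orbit of this pair is dense in the set of pairs of pure vectors. Hence $\pi(v_\lambda\otimes v_{w_0\mu})$ is nonzero. It is a weight vector of $\bigwedge^aV$, so it is decomposable. By density, $\pi$ sends all pure pairs to decomposable vectors.

Wedge products and the duality $\bigwedge^rV\cong\bigwedge^{n-r}V^*$ preserve decomposability. Evaluating the tree from its leaves, we see that $[\Gamma'](\cdot,\mathbf u)$ is decomposable whenever the other inputs $\mathbf u$ are pure.

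Write the other boundary points as $g_jo$ with $g_j\in GL_n(K)$. Take $u_j=g_j\gamma_jv_{\lambda_j}$ with $\gamma_j\in SL_n(k)$, extending the representations to $GL_n$. Pure vectors span, so for a fixed $\xi$ the norm $h(\xi)$ is attained on a nonempty Zariski open set of tuples $(\gamma_j)$. Finitely many such sets intersect. This proves Step 1.

**Step 2: reduction to an apartment.** Choose a basis $\varepsilon_1,\dots,\varepsilon_n$ of determinant one that diagonalizes both $x$ and $y$. Points of its apartment have coordinates $p_i=-\log\|\varepsilon_i\|_p$, with sum zero. Vertices are the points with integral coordinate differences. Arrange that $x-y$ is dominant. Write $\varepsilon_T=\bigwedge_{i\in T}\varepsilon_i$ and $p(T)=\sum_{i\in T}p_i$.

Take the extremal vectors with respect to this basis. After scaling $\pi$ by an element of $k^\times$, we have $\pi(v_\lambda\otimes v_{w_0\mu})=\varepsilon_S$, where $\lambda+w_0\mu=\mathbf 1_S$ as SL_n-weights. With $D=\langle\lambda,x\rangle+\langle w_0\mu,y\rangle$, evaluation on these two vectors gives
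$$[\Gamma]^t\ge D+\log h(\varepsilon_S).\tag{6}$$

Put $m_{ij}=\min(x_j-x_i,\ y_j-y_i)\in\mathbb Z$. The inequalities
$$p_j-p_i\ge m_{ij}\qquad\text{for all }i,j\tag{7}$$
say exactly that $x-p$ and $p-y$ are dominant. Such a $p$ is on a geodesic between $x$ and $y$. If the fork vertex is placed at $p$, its two legs have total length
$$\langle\lambda,x-p\rangle+\langle w_0\mu,y-p\rangle=D-p(S).$$
If $p$ is a vertex, induction gives a placement of the rest, of the required kind, with length
$$\max_{|T|=a}\ \big(\log h(\varepsilon_T)+p(T)\big).\tag{8}$$
By (2) and (6), it suffices to find a vertex $p$ satisfying (7) at which $T=S$ attains (8).

**Step 3: choice of basis.** Among all such bases that give $x,y$ the same coordinates, choose one maximizing $h(\varepsilon_S)$. This is possible because these values are bounded and their nonzero ratios lie in $\exp\mathbb Z$.

Take distinct $i_1,\dots,i_r\in S$ and distinct $j_1,\dots,j_r\notin S$. Let $T$ be obtained from $S$ by replacing the $i$'s with the $j$'s. Perform any subset of the substitutions
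$$\varepsilon_{i_l}\mapsto\varepsilon_{i_l}+t^{-m_{i_lj_l}}\varepsilon_{j_l}.$$
The resulting change of basis has determinant one and is an isometry at both $x$ and $y$. The alternating sum of the new vectors $\varepsilon_S$, over all subsets, is $\pm t^{-\sum_lm_{i_lj_l}}\varepsilon_T$. Maximality and the ultrametric inequality give
$$\log h(\varepsilon_T)+\sum_lm_{i_lj_l}\le\log h(\varepsilon_S).\tag{9}$$
In particular $h(\varepsilon_S)>0$.

Apply Step 1 to the vectors $\varepsilon_T$, and write $\eta$ in the Grassmannian chart at $S$. We obtain an $S\times S^c$ matrix $A$ such that
$$h(\varepsilon_T)/h(\varepsilon_S)=|\det A_{S\setminus T,\ T\setminus S}| .$$
Consequently $S$ attains (8) provided that
$$p_i-p_j\ge\log|A_{ij}|\qquad(i\in S,\ j\notin S).\tag{10}$$

**Step 4: solving the inequalities.** The system (7), (10) consists of integral difference constraints. Its digraph has arcs $i\to j$ of weight $m_{ij}$ and arcs $j\to i$ of weight $\log|A_{ij}|$. It has an integral solution unless some simple directed cycle has positive weight.

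Such a cycle must use an arc of the second kind, since $x$ satisfies (7). Consecutive arcs of the first kind can be merged, since $m_{il}\ge m_{ij}+m_{jl}$. So we may assume that the cycle alternates:
$$i_1\to j_1\to i_2\to\dots\to j_r\to i_1,\qquad i_l\in S,\ j_l\notin S.$$
Put $B_{ql}=A_{i_qj_l}\,t^{-m_{i_lj_l}}$. By (9), all principal minors of $B$ lie in $\mathcal O$. The weight of the cycle is $\log\big|\prod_lB_{l+1,l}\big|$, with indices modulo $r$. By Lemma 5 it is not positive.

An integral solution therefore exists. Subtracting its mean gives the required vertex $p$. This proves Theorem 1. ∎

## 5. Arbitrary networks

We use a form of the non-archimedean Kempf–Ness theorem (compare Burnol [Bu] and Maculan [Ma]), and include a proof of the form we need.

**Lemma 6.** *Let a reductive group $H$ act linearly on $E$, both over $k$. Suppose that $z\in E_K$ satisfies $F(z)\in\mathcal O$ for all $F\in k[E]^H$. Then $hz$ has integral coordinates for some finite extension $K'$ and some $h\in H(K')$.*

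*Proof.* Let $O$ be the closed orbit in the orbit closure of $z$. After a finite extension it is defined over $K$. Let $R$ be the image of $\mathcal O[E]$ in $K[O]$. It is flat and of finite type over $\mathcal O$.

Complete reducibility and the hypothesis give $R^H=\mathcal O$. If $1\in tR$, the Reynolds operator would give $1\in t\mathcal O$. So $\operatorname{Spec}R$ has nonempty special fibre. A flat scheme of finite type over a complete discrete valuation ring, with nonempty special fibre, has a point over the integers of a finite extension [EGA, 17.16.2]. Hence $O$ contains an integral point $z_0$.

By the Hilbert–Mumford theorem for closed orbits [Ke], after a further extension there are a cocharacter $\rho$ and a group element $h_0$ with $\lim_{s\to0}h_0\rho(s)z=z_0$. Take $h=h_0\rho(t^M)$ with $M$ large. ∎

Let $E_v$, for $v\in U\sqcup J$, be finitely many representations of $G$ over $k$. Put $E=\bigotimes_vE_v$ and $H=G^U$. Fix $z\in E_K$ and vertices $x_j$ for $j\in J$. For $p\in\mathcal B^U$, put $\psi(p)=\log\|z\|_{p,x}$.

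**Proposition 7.** *Suppose that $\psi\ge0$ on the $H(K')$-translates of $(o,\dots,o)$, for every finite extension $K'$. Then*
$$\min_{p\in\mathcal B^U}\psi(p)=\max_{N,\iota}\ \frac1N\log\|\iota(z^{\otimes N})\|_x ,$$
*where $\iota$ ranges over the $H$-invariant $k$-linear forms on $\bigotimes_{v\in U}E_v^{\otimes N}$. It suffices to take $N$ below a bound depending only on the representations. The minimum is unchanged by finite extension, and over some finite extension it is attained at a tuple of vertices.*

*Proof.* Over any finite extension, each term on the right is at most each value of $\psi$, by §2.

For the converse, extend $K$ and translate the boundary factors so that all $x_j=o$. Choose homogeneous generators $F_1,\dots,F_s$ of $k[E]^H$, of positive degrees $N_i$. Put
$$\beta=\max_i N_i^{-1}\log|F_i(z)| .$$
By polarization, $F_i(z)$ is a $k$-linear combination of coordinates of tensors $\iota(z^{\otimes N_i})$. Hence $\beta$ is at most the right side restricted to $N\le\max N_i$.

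For any rational $b\ge\beta$, apply Lemma 6 to $t^bz$ over a finite extension. We obtain $h$ with $\psi(h^{-1}o)\le b$. The hypothesis forces $b\ge0$. So $\beta$ is finite, hence rational, and we may take $b=\beta$. This proves the formula over a finite extension $K'$, which we may take to be Galois over the original field.

It remains to descend. On each product of apartments, $\psi$ is a maximum of finitely many affine functions whose slopes are weights of $E$. Thus $\psi$ is convex and continuous. Its set of minimizers in $\mathcal B(K')^U$ is nonempty, closed, convex and Galois-stable. The Bruhat–Tits fixed point theorem gives a Galois-fixed minimizer.

The extension is tame because $\operatorname{char}k=0$. For tame Galois extensions, $\mathcal B(K')^{\operatorname{Gal}(K'/K)}=\mathcal B(K)$ by Rousseau's theorem [Pr]. So this minimizer lies in $\mathcal B^U$. ∎

By the ultrametric inequality, $\iota$ can be restricted to any $k$-spanning set.

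**Proof of Theorem 2(a).** Let $U$ be the set of interior vertices, and put
$$E_v=\bigotimes_{e^+=v}V_{\lambda_e}\otimes\bigotimes_{e^-=v}V_{\lambda_e}^*,\qquad z=\bigotimes_eg_e .$$
Then $\psi(p)=\operatorname{len}(p)\ge0$. The forms $\iota$ are spanned by products of invariant forms at the individual vertices. For such products, $\iota(z^{\otimes N})$ is a spin network of level $N$. Apply Proposition 7. ∎

**Proof of Theorem 2(b).** This time the group acts on the edges. The analogous gauge action over $\mathbb C$ is studied in [A+].

Absorb the transports on the legs into the boundary points. At a black vertex $b$ of $W^\flat$, let $z_b=\det\in(V^*)^{\otimes n}$. At an interior white vertex $w$, let $z_w$ be the image of the alternating tensor in $V^{\otimes n}$ under $\bigotimes_{e\ni w}g_e$. Put $z=\bigotimes_vz_v$.

Let $U$ be the set of interior edges of $W^\flat$, with $E_e=V\otimes V^*$. Each leg carries $V^*$. Thus $\psi$ is a function of one point $q_e$ for each interior edge:
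$$\psi(q)=\sum_v\log\|z_v\|_q .$$

Suppose the $q_e$ are vertices over a finite extension $K'$. By the star case of §3, each summand is the length of a star joining some point $p_v$ to the adjacent $q_e$ and $x_j$. In particular $\psi(q)\ge0$, so Proposition 7 applies. Moreover, joining these stars and using the triangle inequality and $d_a\le a\,d_1$ gives a placement of $W$ over $K'$ of length at most $\psi(q)$. By part (a), $\ell_W$ is unchanged by field extension. Hence $\ell_W(x)\le\min\psi$.

Conversely, take a placement $p$ of $W$. Put $q_e=g_ep_w$ for every edge $e$ leaving an interior white vertex $w$. Then $\|z_w\|_q=1$. Grouping the arguments of the determinant according to the edges of $W$ gives
$$\log\|z_b\|_q\le\sum_{e^+=b}d_{a_e}(p_b,g_ep_{e^-}),$$
where the sum is over edges of $W$. So $\psi(q)\le\operatorname{len}(p)$, and therefore $\min\psi=\ell_W(x)$.

By Schur–Weyl duality, the invariant forms on $(V\otimes V^*)^{\otimes N}$ are spanned by permutation contractions. A permutation on each interior edge defines an $N$-sheeted cover $\widetilde W$, every cover arises this way, and the corresponding tensor $\iota(z^{\otimes N})$ is $\pm[\widetilde W]$. Proposition 7 completes the proof. ∎

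## 6. Cycles require covers

We prove Theorem 3. Forests are covered by Theorem 1, so let $W$ be a non-elliptic SL_3-web with a cycle. Its inputs are vectors and covectors. We will find inputs on which $W$ vanishes but a double cover does not.

We use the standard state sum for planar webs [KK; FLL, §5]. On standard basis inputs, the value of a planar SL_3-web is, up to sign, the number of proper 3-edge-colourings with those boundary colours.

**Step 1: choosing an edge.** Choose a nontrivial 2-edge-connected component $C$ such that at most one bridge leaving $C$ leads to another cycle. Since degrees are at most three, $C$ is 2-connected.

The bounded faces of $C$ are faces of $W$. Indeed, a piece without boundary vertices cannot be attached by a single bridge, by counting edges modulo three. An innermost closed component would have an interior face shorter than six, by Euler's formula.

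Let $n_2,n_3$ count the vertices on the outer cycle of $C$ that have degree two and three in $C$. Euler's formula gives
$$n_2-n_3=6+\sum_{f\text{ bounded}}(|f|-6)\ge6 .$$
At most $2n_3+2$ edges of the outer cycle meet a vertex of degree three or the exceptional bridge. So some outer edge $e$ has a pendant tree, possibly a single leg, at each end.

One of these trees supplies a vector $v$ and the other a covector $\xi$. The cross product is surjective, so any nonzero $v$ and $\xi$ arise from nonzero inputs.

Remove $e$, its endpoints and the two trees. What remains is a planar web $W_0$ with two new legs. Evaluating it on its old inputs gives a $3\times3$ matrix $M$. The removed part contracts to $\pm\Pi$, where $\Pi=\xi(v)I-v\otimes\xi$. Hence
$$[W]=\pm\operatorname{tr}(\Pi M).$$
Let $\widetilde W$ be the double cover whose sheets are exchanged along one of the two cut edges. On duplicated inputs it evaluates to $\pm\operatorname{tr}((\Pi M)^2)$. Since $\operatorname{adj}\Pi=\xi(v)\,v\otimes\xi$, we have
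$$(\operatorname{tr}\Pi M)^2-\operatorname{tr}((\Pi M)^2)=2\,\xi(v)\,\xi(\operatorname{adj}(M)v).\tag{11}$$

**Step 2: for generic inputs, $M$ is nonscalar and has rank at least two.** Label the faces of $W$ by $\mathbb Z/3$, so that the label increases by one when an oriented edge is crossed from left to right. Colour each edge by the label absent from its two sides. This is a proper colouring, and the boundary of each face uses only two colours. Restrict it to $W_0$. In particular, $[W_0]\ne0$.

Suppose that $M$ always has rank at most one. By unique factorization, $[W_0]$ is a product of two polynomials, each involving one new leg. By multilinearity the factors involve complementary sets of legs, say $Q$ and $Q^c$. Each factor is SL_3-invariant, since SL_3 is connected and has no nontrivial characters. Hence every proper colouring has total torus weight zero on $Q$.

However, the bounded face of $C$ at $e$ gives a two-coloured path joining the new legs. Exchanging its colours changes the colour of exactly one leg in $Q$. This is a contradiction.

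Next suppose that $M$ is always scalar. Then every proper colouring gives the new legs the same colour. Follow the other maximal two-coloured path that starts at the first new leg. It runs along the outer cycle of $C$ until the next vertex of degree two. This happens before it reaches the second new leg, since $n_2\ge6$. The path then leaves through a bridge and cannot return. Exchanging its colours changes just one new leg, again a contradiction.

We can therefore fix nonzero old inputs over $k$ for which $M$ is nonscalar of rank at least two.

**Step 3: choosing $v$ and $\xi$.** Put $A=(\operatorname{tr}M)I-M$, so that $\operatorname{tr}(\Pi M)=\xi(Av)$. We claim that for some $v\in k^3$, neither $v$ nor $\operatorname{adj}(M)v$ lies in $k\,Av$.

If $M$ has a cyclic vector, that vector works, because $\operatorname{adj}M$ is a monic quadratic polynomial in $M$. Otherwise $M=aI+R$, where $R$ has rank one and $a\ne0$. Put $\tau=\operatorname{tr}R$, and choose $v$ with $v,Rv$ independent. Then
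$$Av=(2a+\tau)v-Rv,\qquad\operatorname{adj}(M)v=a\big((a+\tau)v-Rv\big),$$
which proves the claim.

Choose $\xi$ vanishing on $Av$ but on neither $v$ nor $\operatorname{adj}(M)v$. By (11), we obtain nonzero inputs $u_1,\dots,u_m$ over $k$ with
$$[W](u)=0,\qquad[\widetilde W](u,u)\ne0 .$$

**Step 4: the configuration.** Fix an integer $r\ge1$. Let $x_j$ be the vertex given by the lattice $\mathcal O^3+t^{-r}\mathcal O u_j$, in $V_K$ or $V_K^*$ according to the type of the leg. Extend $u_j$ to a $k$-basis. This basis is orthogonal at $x_j$. The vector $u_j$ has norm $\exp(-2r/3)$, and the other two have norm $\exp(r/3)$.

All coefficients of $[W]$ and $[\widetilde W]$ in these bases lie in $k$. Hence
$$[W]^t(x)\le\frac{2mr}3-r,\qquad[\widetilde W]^t(x)=\frac{4mr}3 .$$
By (2), $\ell_W(x)\ge2mr/3$. Thus $\ell_W(x)-[W]^t(x)\ge r$, and $r$ was arbitrary. ∎
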